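# Triangularisation of solvable groups of automorphisms of totally disconnected groups: an analogue of the Lie–Kolchin–Mal'cev theorem

Claude

*Autonomous unpublished manuscript*

ABSTRACT. Commuting automorphisms of a totally disconnected locally compact group have common tidy subgroups, and their scales are given by characters which act as eigenvalues. A solvable group of automorphisms need have no tidy subgroup, even virtually. We show that the eigenvalues exist nevertheless, on a subgroup of finite index, for every action of a finitely generated solvable group of finite rank. Required of all finitely generated subgroups, this property characterises finite rank. For a class containing the solvable Baumslag–Solitar groups and the triangular matrix groups over $\mathbf Z[1/m]$, every finite subset of a finite index subgroup has a common tidy subgroup. That condition is shown to produce eigenvalues for any finitely generated group. Finally, in every action of $SL(n,\mathbf Q)$ with $n\ge3$, the scale of an element is determined by the $p$-adic absolute values of its eigenvalues.

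## 1. Introduction

Throughout, $G$ is a totally disconnected locally compact group. An *action* of an abstract group $H$ is a homomorphism $H\to\mathrm{Aut}(G)$ for some such $G$. For an automorphism $\alpha$ and a compact open subgroup $V$, put
$$\ell_V(\alpha)=[\alpha(V):\alpha(V)\cap V].$$
The *scale* $s(\alpha)$ is the least value of $\ell_V(\alpha)$, and $V$ is *tidy* for $\alpha$ when it gives that value. We call $\alpha$ *uniscalar* if $s(\alpha)=s(\alpha^{-1})=1$. An action is *flat* if one subgroup is tidy for every element of $H$.

Willis [13] proved that finitely generated abelian groups act flatly. He also proved that every flat action of a finitely generated group has the following property.

**Definition 1.1.** An action of a finitely generated group $H$ is *triangular* if there are integers $t_1,\dots,t_r\ge2$ and homomorphisms $\rho_1,\dots,\rho_r:H\to\mathbf Z$ such that
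$$s(\alpha)=\prod_{j=1}^r\max\{t_j^{\rho_j(\alpha)},1\}\qquad(\alpha\in H).\tag{1}$$

The model is a group of upper triangular matrices acting on $\mathbf Q_p^n$. There (1) holds with the absolute values of the diagonal entries as the characters. Such a group is usually not flat. Consider, for instance, the group generated by
$$\begin{pmatrix}1&1\\0&1\end{pmatrix}\quad\text{and}\quad\begin{pmatrix}p&0\\0&1\end{pmatrix}.$$
Each of its finite index subgroups has unbounded commutator subgroup, whereas the commutators in a flat group stabilise a compact open subgroup. Flatness therefore corresponds more closely to diagonalisation than to triangularisation.

Triangular matrices do retain a weaker property: *each finite set of them has a common tidy subgroup*. Indeed, after the basis vectors have been rescaled, each matrix in the set is a diagonal matrix times a unitriangular element of $GL(n,\mathbf Z_p)$, and then $\mathbf Z_p^n$ is tidy for all of them.

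The Lie–Kolchin–Mal'cev theorem says that a solvable linear group is virtually triangularisable. The closest result for general $G$ is due to Shalom and Willis [10], who showed that polycyclic groups act virtually flatly. The example above shows that this conclusion does not extend to solvable groups. Our subject is what can be said in its place.

In §2 it is shown, for any group, that common tidy subgroups for finite subsets yield a flat action with the same scale function. This removes the hypothesis of *invariable* tidiness from the results of [13] about the scale. After a lemma on matrices in §3, the main theorem is proved in §4: **every action of a finitely generated solvable group of finite rank is virtually triangular**. This covers all finitely generated solvable groups of matrices over number fields, and nothing is assumed about $G$. Common tidy subgroups are constructed in §5 for solvable groups having a compressing element. The converse to the main theorem is in §6, and §7 treats $SL(n,\mathbf Q)$.

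Two questions are not settled here. Common tidy subgroups are not obtained for all groups of finite rank, and the converse passes to a subgroup; see Remark 6.4.

We use the following known facts.

**F1:** The scale is a class function and $s(\alpha^k)=s(\alpha)^k$ for $k\geq 0$. The subgroups tidy for a uniscalar automorphism are those which it stabilises. See [11, 12].

**F2:** For every compact open $V$, $s(\alpha)=\lim_k\ell_V(\alpha^k)^{1/k}$, [7, Theorem 7.7]. Note that $\ell_V$ is submultiplicative and is constant on double cosets of the stabiliser of $V$.

**F3:** Put $V_\pm=\bigcap_{k\ge0}\alpha^{\pm k}(V)$. Then $V$ is tidy for $\alpha$ if and only if it satisfies **T1**: $V=V_+V_-$, and **T2**: $V_{++}=\bigcup_{k\ge0}\alpha^k(V_+)$ is closed. For every $V$, some $\bigcap_{k=0}^m\alpha^k(V)$ satisfies **T1**. Finite intersections of tidy subgroups are tidy. See [11, 12].

**F4:** If $U$ is tidy for $H$, then so is every $\alpha(U)$ with $\alpha\in H$, and $[H,H]$ stabilises $U$. If $H$ is also finitely generated, the action is triangular. If all finitely generated subgroups of a group act flatly, then its uniscalar elements form a normal subgroup with free abelian quotient. See [13, 4.3, 4.15, 6.3, 6.12 and 6.15].

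**F5:** Finitely generated nilpotent groups act flatly and polycyclic groups act virtually flatly. Every action of $SL(n,\mathbf Z)$, $n\ge3$, stabilises a compact open subgroup. See [10].

**F6:** Suppose that a group $\Gamma$ commensurates its subgroup $\Lambda$. The closure of the image of $\Gamma$ in $\mathrm{Sym}(\Gamma/\Lambda)$ is a totally disconnected locally compact group, the *completion* of $(\Gamma,\Lambda)$. The closure of the image of $\Lambda$ is compact and open and has preimage $\Lambda$. Indices between finite intersections of $\Gamma$-conjugates of $\Lambda$ are unchanged in the completion. See [8, 10].

## 2. Common Tidy Subgroups for Finite Subsets

In [13], a group has *local tidy subgroups* if, for each finite subset $X$, there is a subgroup all of whose $\langle X\rangle$-translates are tidy for $X$. For finitely generated groups this is equivalent to flatness, and so it excludes the example in §1. The translates can be dispensed with, at the cost of changing $G$. For triangular matrices, the corresponding step is to pass to the direct sum of the composition factors.

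**Theorem 2.1.** *Let $H$ act on $G$, and suppose that every finite subset of $H$ has a common tidy subgroup. Then $H$ has a flat action on some totally disconnected locally compact group with the same scale function. In particular, the uniscalar elements form a normal subgroup with free abelian quotient, and the action on $G$ is triangular if $H$ is finitely generated.*

**Proof.** For each finite $X\subseteq H$ choose $U_X$ tidy for all elements of $X$. Take an ultrafilter on the set of finite subsets which contains $\{X:\alpha\in X\}$ for every $\alpha\in H$. Let $G^*$ be the ultrapower of $G$, on which $H$ acts coordinatewise, and let $U^*\le G^*$ be the ultraproduct of the $U_X$. Then
$$[\alpha(U^*):\alpha(U^*)\cap U^*]=s(\alpha)\qquad(\alpha\in H).$$
Hence the subgroup $\Gamma=\langle U^*,H\rangle$ of $G^*\rtimes H$ commensurates $U^*$.

Let $G'$ be the completion of $(\Gamma,U^*)$ and let $U'$ be the closure of the image of $U^*$. The group $H$ acts on $G'$ by conjugation, and $\ell_{U'}(\alpha)=s(\alpha)$ for all $\alpha\in H$, by **F6**. By **F1** and **F2**, the scale of $\alpha$ on $G'$ is
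$$\lim_k s(\alpha^k)^{1/k}=s(\alpha)=\ell_{U'}(\alpha).$$
Thus $U'$ is tidy for every element of $H$. The remaining assertions follow from **F4**. □

## 3. Double Cosets in Groups of Rational Matrices

The next lemma is a statement about abstract groups, and so may be applied to any action. It is proved by finding a large tidy subgroup in a $p$-adic completion. The use of **T1** to multiply double cosets goes back to [11] and [7].

**Lemma 3.1.** *Let $N\le GL(n,\mathbf Q)$ be a unipotent group normalised by $c\in GL(n,\mathbf Q)$, let $x\in N$, and put $m=n!$. Then there is a finitely generated subgroup $D\le N$ such that*
$$(xc)^{mk}\in Dc^{mk}D\qquad\text{for all }k\ge0.$$

**Proof.** Replace $x$ by $(xc)^mc^{-m}$ and $c$ by $c^m$. The eigenvalues of $c$ now have integer $p$-adic valuations for every $p$, and we must find $D$ with $(xc)^k\in Dc^kD$ for all $k$. We may suppose that $N$ is generated by the elements $c^jxc^{-j}$, $j\in\mathbf Z$.

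Choose a non-empty finite set $S$ of primes containing those which divide denominators of entries of $x^{\pm1}$ or $c^{\pm1}$. For a rational vector space $\mathfrak v$, write $\mathfrak v_S=\prod_{p\in S}\mathfrak v\otimes\mathbf Q_p$. Let $\theta$ be conjugation by $c$.

**Step 1:** *a compact open group which contains $x$.* Let $\mathfrak u$ be the rational span of $\{y-1:y\in N\}$. It is a $\theta$-invariant nilpotent associative algebra. For $p\in S$ we have
$$\mathfrak u\otimes\mathbf Q_p=\bigoplus_{e\in\mathbf Z}\mathfrak u_{p,e},$$
where the eigenvalues of $\theta$ on $\mathfrak u_{p,e}$ have valuation $e$. The summand $\mathfrak u_{p,e}$ consists of those $u$ for which $\{p^{-ek}\theta^k(u)\}_{k\in\mathbf Z}$ is bounded. Hence $\mathfrak u_{p,e}\mathfrak u_{p,f}\subseteq\mathfrak u_{p,e+f}$.

Since $p^{-e}\theta$ generates a bounded group on $\mathfrak u_{p,e}$, there is a $\mathbf Z_p$-lattice $\Lambda_{p,e}$ in that space with $\theta(\Lambda_{p,e})=p^e\Lambda_{p,e}$. Rescale it so that it contains the corresponding component of $x-1$. Let $\mathfrak o$ be the subring of $\mathfrak u_S$ generated by these lattices. By nilpotency, $\mathfrak o$ is compact and open. It is the sum of its homogeneous parts $\mathfrak o_{p,e}$, and $\theta(\mathfrak o_{p,e})=p^e\mathfrak o_{p,e}$. The group $1+\mathfrak o$ contains $x$.

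Use the subscript $+$ for the sum of the homogeneous parts with $e<0$, and $-$ for the sum of those with $e\ge0$. Then $\mathfrak o_\pm$ are subrings, $\theta(\mathfrak o_-)\subseteq\mathfrak o_-$ and $\theta^{-1}(\mathfrak o_+)\subseteq\mathfrak o_+$. The ideals $\mathfrak o^j$ are homogeneous. If $r=r_-+r_+\in\mathfrak o^j$, then
$$1+r=(1+r_-)(1+r')(1+r_+)\quad\text{with }r'\in\mathfrak o^{j+1}.$$
Repeating this finitely many times gives
$$1+\mathfrak o=(1+\mathfrak o_-)(1+\mathfrak o_+).\tag{2}$$

**Step 2:** *restriction to the closure of $N$.* The rational span $\mathfrak n$ of $\log N$ is a $\theta$-invariant Lie subalgebra of $\mathfrak u$, see [9, Chapter 6]. The argument for (2), with the lower central series in place of the ideals $\mathfrak o^j$, gives
$$\exp\mathfrak n_S=(\exp\mathfrak n_-)(\exp\mathfrak n_+).\tag{3}$$

Let $\overline N$ be the closure of $N$ in $\exp\mathfrak n_S$. Choose $y_1,\dots,y_d\in N$ whose logarithms form a basis of $\mathfrak n$. Since $\mathbf Z$ is dense in $\prod_{p\in S}\mathbf Z_p$, the group $\overline N$ contains
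$$\exp(a_1\log y_1)\cdots\exp(a_d\log y_d)\quad\text{for all }a_i\in\textstyle\prod_{p\in S}\mathbf Z_p.$$
By the inverse function theorem, $\overline N$ is open in $\exp\mathfrak n_S$. It is also $\theta$-invariant and $\theta^{-1}$ contracts $\exp\mathfrak n_+$, so $\exp\mathfrak n_+\le\overline N$.

Put $W=\overline N\cap(1+\mathfrak o)$ and $W_\pm=\overline N\cap(1+\mathfrak o_\pm)$. For $w\in W$, the factorings $w=w_-w_+$ given by (2) and (3) agree, because $\mathfrak u_-\cap\mathfrak u_+=0$. Thus $w_+\in\overline N$, and then $w_-\in\overline N$ too. Therefore $W=W_-W_+$, and for $k\ge0$
$$c^kWc=\theta^k(W_-)\,c^{k+1}\,\theta^{-1}(W_+)\subseteq Wc^{k+1}W.$$
Since $x\in W$, induction gives $(xc)^k\in Wc^kW$.

**Step 3:** *return to $N$.* Put $D=N\cap W$. This is dense in $W$, because $W$ is open in $\overline N$. Elements of $N$ are integral at the primes outside $S$, and $W$ is compact. So $D\cap GL(n,\mathbf Z)$ has finite index in $D$. Unipotent subgroups of $GL(n,\mathbf Z)$ are finitely generated, and hence $D$ is too.

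Write $(xc)^k=wc^kw'$ with $w,w'\in W$. By density there is $d\in D$ with $d^{-1}w\in\theta^k(W)$. Then $c^{-k}d^{-1}(xc)^k$ belongs to $W$. It also belongs to $N$, and so to $D$. □

## 4. Solvable Groups of Finite Rank

A group has *finite rank* if there is a bound on the number of generators needed for its finitely generated subgroups. A finitely generated solvable group has finite rank exactly when it is minimax. We need three results about a finitely generated solvable group $H$ of finite rank.

**R1:** There is a normal subgroup $R$, a direct product of finitely many Prüfer groups, such that $H/R$ is virtually torsion-free and embeds in some $GL(n,\mathbf Q)$, [6, Chapter 5].

**R2:** $H$ is a quotient of a virtually torsion-free, virtually solvable minimax group, [4].

**R3:** If $N$ is a nilpotent normal subgroup with $H/N$ nilpotent, then there is a nilpotent subgroup $C$ such that $NC$ has finite index in $H$, [5] and [6, Chapter 10]. As $H/N$ is finitely generated and nilpotent, $C$ may be taken to be finitely generated.

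The next proposition finds subgroups which play the parts of the unitriangular and the diagonal matrices. They depend on the action.

**Proposition 4.1.** *Let $H\le GL(n,\mathbf Q)$ be finitely generated and solvable, and let $H$ act on $G$. Then $H$ has a finite index subgroup $H_0=NC$ such that:*

(i). *$N$ is unipotent, is normal in $H_0$, and lies between $[C,C]$ and $[H,H]$;*

(ii). *each finitely generated subgroup of $N$ stabilises a compact open subgroup of $G$;*

(iii). *$C$ is finitely generated and nilpotent; and*

(iv). *$s(xc)=s(c)$ for all $x\in N$ and $c\in C$.*

**Proof.** The group $H$ has finite rank. By the Lie–Kolchin theorem it has a finite index subgroup $H_1$ such that $F=[H_1,H_1]$ is unipotent. Finitely generated subgroups of $F$ act flatly, by **F5**. By **F4**, the uniscalar elements of $F$ form a subgroup $N$, and $F/N$ is free abelian. Having finite rank, $F/N$ is finitely generated. Since $s$ is a class function, $N$ is normal in $H_1$. Each finitely generated subgroup of $N$ has a tidy subgroup, which it stabilises by **F1**. This proves (ii).

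We next show that $H_1$ acts on $F/N$ through a finite group. This is the finiteness of the analogue of the Weyl group in [13, Theorem 6.18], which is used in a similar way in [10].

If $\alpha\in F$ and $x\in N$, then a subgroup tidy for $\langle\alpha,x\rangle$ is stabilised by $x$, whence $s(\alpha x)=s(\alpha)$. So $\lambda(\alpha)=s(\alpha)s(\alpha^{-1})$ defines a function on $F/N$. Choose a finitely generated $F_1\le F$ with $F=F_1N$. Formula (1) for $F_1$ gives
$$\lambda(\alpha)=\prod_jt_j^{|\rho_j(\alpha)|}\qquad(\alpha\in F_1),$$
and the common kernel of the $\rho_j$ is $F_1\cap N$. Hence $\lambda$ takes each value only finitely often on $F/N$. Conjugation by $H_1$ preserves $\lambda$, and so has finite orbits. Since $F/N$ is finitely generated, its centraliser $H_2$ in $H_1$ has finite index.

Now $F/N$ is central in $H_2/N$ and $H_2/F$ is abelian, so $H_2/N$ is nilpotent. By **R3** there is a finitely generated nilpotent $C\le H_2$ such that $H_0=NC$ has finite index. The group $[C,C]$ lies in $F$ and consists of uniscalar elements, by **F4** and **F5**. Thus $[C,C]\le N$, and (i) and (iii) hold.

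Finally, let $x\in N$ and $c\in C$, and take $m$ and $D$ from Lemma 3.1. By (ii), $D$ stabilises a compact open subgroup $V$. Then
$$\ell_V\big((xc)^{mk}\big)=\ell_V(c^{mk})\qquad(k\ge0).$$
It follows from **F2** and **F1** that $s(xc)^m=s(c)^m$, which proves (iv). □

**Theorem 4.2.** *Let $H$ be a finitely generated solvable group of finite rank acting on a totally disconnected locally compact group. Then the action of some finite index subgroup of $H$ is triangular.*

**Proof.** Suppose first that $H\le GL(n,\mathbf Q)$, and let $H_0=NC$ be as in Proposition 4.1. Formula (1) holds on $C$, by **F4** and **F5**. Every homomorphism $\rho_j$ occurring in it vanishes on uniscalar elements, and in particular on $C\cap N$. It therefore extends to $H_0$ by $\rho_j(xc)=\rho_j(c)$. By Proposition 4.1(iv), formula (1) holds on $H_0$.

In general, **R2** and **R1** provide a finitely generated solvable group $\widetilde H\le GL(n,\mathbf Q)$ and a homomorphism $\widetilde H\to H$ whose image has finite index. Let $\widetilde H$ act through this homomorphism. Then (1) holds on a finite index subgroup $\widetilde H_0$. Elements of the kernel act trivially and so are uniscalar. Hence each $\rho_j$ factors through the image of $\widetilde H_0$, and (1) holds on that image. □

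The following consequences are immediate from (1).

**Corollary 4.3.** *On the finite index subgroup in Theorem 4.2 we have*
$$s(\alpha\beta)\le s(\alpha)s(\beta).$$
*Its uniscalar elements form a normal subgroup with free abelian quotient, and the scale is constant on cosets of that subgroup.*

## 5. Common Tidy Subgroups for Solvable Groups

The rescaling of basis vectors in §1 compresses the unitriangular matrices. When such a compression is available inside $H$, it can be used in every action.

**Definition 5.1.** A finitely generated solvable group $H$ is *ascending* if it has an element $\tau$ and a polycyclic subgroup $P$ such that, for each $y\in[H,H]$, we have $\tau^{-k}y\tau^k\in P$ for all large $k$.

Examples are the polycyclic groups, their ascending HNN extensions, including the groups $BS(1,m)$, and the groups of invertible upper triangular matrices over $\mathbf Z[1/m]$.

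An ascending group has finite rank, because finitely generated subgroups of $[H,H]$ embed in $P$. For the same reason the finite subgroups of $[H,H]$ have bounded order. The subgroup $R$ in **R1** is therefore trivial, and $H$ embeds in some $GL(n,\mathbf Q)$.

The first step is to tidy a subgroup while retaining part of its stabiliser.

**Lemma 5.2.** *Let a group acting on $G$ have subgroups $C$ and $D$. Suppose that $C$ is finitely generated and nilpotent, that $C$ commensurates $D$, and that $D$ stabilises a compact open subgroup $V$. Let $c_1,\dots,c_q\in C$. Then there are a compact open subgroup $U\le G$ and a finite set $E\subseteq C$ such that:*

(i). *$\gamma(U)$ is tidy for $c_1,\dots,c_q$ for every $\gamma\in C$; and*

(ii). *$\bigcap_{\gamma\in E}\gamma D\gamma^{-1}$ stabilises $U$.*

**Proof.** Work in the abstract semidirect product $G\rtimes\langle C,D\rangle$. For $\gamma\in C$,
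$$VD\cap\gamma VD\gamma^{-1}=(V\cap\gamma(V))(D\cap\gamma D\gamma^{-1}),$$
which has finite index in $VD$. Thus $\Gamma=\langle VD,C\rangle$ commensurates $VD$. Let $\pi:\Gamma\to\widetilde G$ be the map to the completion, and let $\widetilde V$ be the closure of $\pi(VD)$.

The conjugation action of $C$ on $\widetilde G$ is flat, by **F5**. The group $K=\bigcap_{\gamma\in C}\gamma(\widetilde V)$ is compact and $C$-invariant. Theorem 3.3 of [13] joins a tidy subgroup to a compact invariant subgroup, by a construction which does not depend on the automorphism. It therefore yields a subgroup $\widetilde U\ge K$ tidy for all of $C$. By compactness there is a non-empty finite set $E_0\subseteq C$ with $\bigcap_{\gamma\in E_0}\gamma(\widetilde V)\le\widetilde U$.

Put $U_0=G\cap\pi^{-1}(\widetilde U)$. This group contains $\bigcap_{\gamma\in E_0}\gamma(V)$ and is commensurable with $V$, so it is compact and open in $G$. It is stabilised by $\bigcap_{\gamma\in E_0}\gamma D\gamma^{-1}$, since that group lies in $\pi^{-1}(\widetilde U)$.

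Let $\mathcal U$ be the set of finite intersections of $C$-translates of $U_0$. Each $U\in\mathcal U$ satisfies (ii) for some $E$. It also has the following two properties.

(a) $[C,C]$ stabilises $U$.

(b) For $\gamma\in C$ and $g\in G$, the set $\{k\in\mathbf Z:\gamma^k(g)\in U\}$ is an interval.

Indeed, both hold for the $C$-translates of $\widetilde U$, by **F4** and [13, Lemma 2.6(ii)], and both pass to preimages and intersections. If $g\notin\Gamma$, the set in (b) is empty.

By (a), $c\gamma(U)=\gamma c(U)$ for $c,\gamma\in C$, and so $\ell_{\gamma(U)}(c)=\ell_U(c)$. Hence, if $U\in\mathcal U$ is tidy for $c$, so are all its $C$-translates. By (b), $U_{++}\cap U=U_+$ for each $c\in C$, so that $U_{++}$ is closed. Hence $U\in\mathcal U$ is tidy for $c$ as soon as it satisfies **T1**.

Suppose inductively that $U\in\mathcal U$ is tidy for $c_1,\dots,c_{i-1}$. Choose $m$ such that $\bigcap_{k=0}^mc_i^k(U)$ satisfies **T1** for $c_i$. This member of $\mathcal U$ is tidy for $c_i$. As an intersection of translates of $U$, it is also tidy for $c_1,\dots,c_{i-1}$. After $q$ steps we obtain the required subgroup. □

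**Theorem 5.3.** *Let an ascending solvable group $H$ act on $G$. Then $H$ has a finite index subgroup every finite subset of which has a common tidy subgroup.*

**Proof.** Take $H_0=NC$ from Proposition 4.1, and $\tau$ and $P$ from Definition 5.1. Some positive power of $\tau$ lies in $NC$. By Lemma 3.1 there are a positive power $\tau_0\in H_0$ of $\tau$, an element $c_0\in C$ and a finitely generated $D_1\le N$ such that
$$c_0^k\in D_1\tau_0^kD_1\qquad(k\ge0).$$
Let $D$ be a finitely generated subgroup of $N$ which contains $D_1$, $P\cap N$ and $[C,C]$, and whose logarithms have the same rational span as those of $N$. Finitely generated subgroups with the same span are commensurable, [9, Chapter 6], and so $C$ commensurates $D$.

Let $y\in N$. Since $\langle D_1,y\rangle$ is a finitely generated subgroup of $N\le[H,H]$, we have $\tau_0^{-k}\langle D_1,y\rangle\tau_0^k\le P\cap N$ for large $k$. Therefore $c_0^{-k}yc_0^k\in D$ for large $k$.

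For $\gamma\in C$, write $c_0^k\gamma=\gamma c_0^ke_k$ with $e_k\in[C,C]\le D$. Applying the last observation to $\gamma^{-1}y\gamma$ shows that
$$c_0^{-k}yc_0^k\in\gamma D\gamma^{-1}\quad\text{for all large }k.\tag{4}$$

Now consider elements $x_1c_1,\dots,x_qc_q$, where $x_i\in N$ and $c_i\in C$. By Proposition 4.1(ii), Lemma 5.2 applies to $C$, $D$ and $c_1,\dots,c_q$. Let $U$ and $E$ be as given there. By (4), there is $k$ such that every $c_0^{-k}x_ic_0^k$ lies in $\bigcap_{\gamma\in E}\gamma D\gamma^{-1}$. Then $U'=c_0^k(U)$ is stabilised by every $x_i$ and is tidy for every $c_i$. Hence
$$\ell_{U'}(x_ic_i)=\ell_{U'}(c_i)=s(c_i)=s(x_ic_i),$$
where the last equality is Proposition 4.1(iv). So $U'$ is tidy for each $x_ic_i$. □

## 6. The Converse

The hypothesis of finite rank cannot be omitted from Theorem 4.2. The following example adapts [13, Example 6.17]; see also [2].

**Example 6.1.** Let $p$ be a prime and let $L=C_p\wr\langle t\rangle$, where $t$ has infinite order. Then $L$ permutes $\mathbf Z\times C_p$: the element $t$ translates the first coordinate, and an element $b$ of the base group adds $b(j)$ to the second coordinate in column $j$.

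Let $G$ be the group of functions $\mathbf Z\times C_p\to\mathbf Z/2\mathbf Z$ which vanish at all but finitely many points outside $\mathbf Z\times\{0\}$. Topologise it so that the subgroup $V$ of functions supported on $\mathbf Z\times\{0\}$ is open and has the product topology. Then $L$ acts on $G$.

Any finite index subgroup of $L$ contains a non-trivial element $b$ of the base group. It also contains a power $t^m$ with $m$ greater than the diameter of the support of $b$. Both are uniscalar, since $b$ has finite order and $t$ stabilises $V$.

Suppose that the support of $b$ has $r$ elements. Then $(bt^m)^k=b_kt^{mk}$, where the support of $b_k$ has $kr$ elements. Thus $\ell_V((bt^m)^k)=2^{kr}$, and $s(bt^m)=2^r>1$. So there is no finite index subgroup of $L$ whose uniscalar elements form a group.

**Theorem 6.2.** *The following are equivalent for a finitely generated solvable group $H$.*

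(i). *$H$ has finite rank.*

(ii). *Every action of every finitely generated subgroup of $H$ is virtually triangular.*

(iii). *In every such action, the uniscalar elements of some finite index subgroup form a group.*

**Proof.** Theorem 4.2 shows that (i) implies (ii), and (1) shows that (ii) implies (iii). Suppose that $H$ has infinite rank. By Kropholler's theorem [3], it has a section isomorphic to $C_p\wr\mathbf Z$ for some prime $p$. Some finitely generated subgroup of $H$ then maps onto $C_p\wr\mathbf Z$, and Example 6.1 gives an action of that subgroup for which (iii) fails. □

It follows that the theorem of Shalom and Willis is sharp in the same sense.

**Corollary 6.3.** *A finitely generated solvable group $H$ is polycyclic if and only if every action of every finitely generated subgroup of $H$ is virtually flat.*

**Proof.** One direction is **F5**. For the other, **F4** and Theorem 6.2 show that $H$ has finite rank. With $R$ as in **R1**, we have $H/R\le GL(n,\mathbf Z[1/m])$ for some $m\ge2$. Thus $H$ acts on $\prod_{p\mid m}\mathbf Q_p^n$.

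Let $H_1$ be a finite index subgroup of $H/R$ which acts flatly, with tidy subgroup $U$. Then $[H_1,H_1]$ stabilises $U\cap\mathbf Z[1/m]^n\cong\mathbf Z^n$. Solvable subgroups of $GL(n,\mathbf Z)$ are polycyclic, [9, Chapter 2], and so $H/R$ is polycyclic.

In particular $H/R$ is finitely presented, and $R$ is the normal closure of a finite set. Since $R$ is an increasing union of finite characteristic subgroups, it is finite. Hence $H$ is polycyclic. □

*Remark* 6.4. Theorem 4.2 applies to $\mathbf Z[1/6]\rtimes_{2/3}\mathbf Z$, but this group is not ascending. We do not know whether the conclusion of Theorem 5.3 holds for it. Nor do we know whether the passage to subgroups in Theorem 6.2 is needed. A test case is $\mathbf F_p[x^{\pm1},(1+x)^{-1}]\rtimes\mathbf Z^2$, where $\mathbf Z^2$ acts through multiplication by $x$ and $1+x$.

## 7. Special Linear Groups

The comparison of double cosets also applies to groups which are far from solvable. Let $A$ be a subring of $\mathbf Q$ containing $1$, let $\gamma\in SL(n,A)$, and put $m=n!$. For each prime $p$, let $e_{p,1}\le\dots\le e_{p,n}$ be the $p$-adic valuations of the eigenvalues of $\gamma^m$. They are integers, and they vanish when $\gamma\in SL(n,\mathbf Z_p)$. Define
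$$\delta(\gamma)=\mathrm{diag}\Big[\prod_pp^{e_{p,1}},\ \dots,\ \prod_pp^{e_{p,n}}\Big]\in SL(n,A).$$
For linear actions on $p$-adic spaces, the scale is given by eigenvalues, see [1]. The next theorem shows that eigenvalues determine it in every action.

**Theorem 7.1.** *Let $n\ge3$ and let $SL(n,A)$ act on $G$. Then*
$$s(\gamma)^m=s(\delta(\gamma))\qquad(\gamma\in SL(n,A)).$$
*In particular, $s(\gamma)$ depends only on the $p$-adic absolute values of the eigenvalues of $\gamma$, as $p$ ranges over the primes.*

**Proof.** Write $\delta=\delta(\gamma)$. By **F5**, the group $D=SL(n,\mathbf Z)$ stabilises a compact open subgroup $V$. The Smith normal form gives $\gamma^{mk}\in Da_kD$, where $a_k$ is diagonal with positive entries, each an integer multiple of the one before. For each $p$, the sum of the valuations of the first $j$ entries of $a_k$ is the least valuation of a $j\times j$ minor of $\gamma^{mk}$.

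Over $\mathbf Q_p$, the matrix $\gamma^m$ is conjugate to the product of $\mathrm{diag}[p^{e_{p,1}},\dots,p^{e_{p,n}}]$ and a commuting matrix which generates a bounded group. The least valuation of a $j\times j$ minor of $\gamma^{mk}$ is therefore
$$k(e_{p,1}+\dots+e_{p,j})+O(1).$$
For all but finitely many $p$, it is zero for all $j$ and $k$. Hence the matrices $a_k\delta^{-k}$ range over a finite set.

Since $\ell_V(\gamma^{mk})=\ell_V(a_k)$ and $\ell_V$ is submultiplicative, the ratio $\ell_V(\gamma^{mk})/\ell_V(\delta^k)$ is bounded above and away from zero. The result follows from **F1** and **F2**. □

When $A$ is finitely generated, the diagonal subgroup of $SL(n,A)$ is a finitely generated abelian group, and (1) holds on it. Finitely many characters of that subgroup then determine the scale of every element of $SL(n,A)$.
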